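\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\TV}{\mathrm{TV}}

\title{An Eyring--Kramers Law for Zero-Range Condensates\\ with Stretched-Exponential Tails on Large Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the relocation time of the condensate in the zero-range process with rates $g(n)=1+bn^{-\sigma}$, $0<\sigma<1$, on $V$ sites holding $M$ particles in excess of the critical number. Particles move according to any doubly stochastic walk, reversible or not, with polynomially bounded resistances. Adapting the asymptotic atoms of Wang and Rhee, we show that the process reaches a regeneration set from every initial configuration in negligible time. From there the relocation time is asymptotically exponential and independent of the new location, and we compute the site-to-site rates up to a factor $1+o(1)$. The result holds in the thermodynamic limit, and more generally whenever $M$ exceeds the condensation threshold $V^{1/(1+\sigma)}$ by a fixed power of a logarithm. It confirms the exponent that follows from the two-site picture of Godr\`eche and Luck. It also shows that, at fixed density and for $\sigma<1/2$, a supersaturated background accelerates relocation by a factor $\exp(\Theta(V^{1-2\sigma}))$.
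\end{abstract}

\tableofcontents

\section{Introduction}

A sharp description of a metastable transition has three parts: an exponential waiting time, a law for the destination, and an Eyring--Kramers formula for the rate. The pathwise and potential-theoretic methods \cite{FW,BEGK,BdH} provide this description for many systems at low temperature. Much less is known when the volume grows and all other parameters stay fixed. A metastable state is then a probability distribution on exponentially many configurations, and the process escapes long before it revisits any one of them.

The condensing zero-range process \cite{Spitzer,Evans} is a standard test case. A site holding $n\ge1$ particles emits one at rate
\begin{equation}\label{eq:g}
g(n)=1+bn^{-\sigma}.
\end{equation}
There are two condensing families. For $\sigma=1$ and $b>2$ the critical occupation law $\nu$ has a power tail, and for $0<\sigma<1$ and $b>0$ it has a stretched-exponential tail. In both families, above a critical density $\rho_c$, the excess $M=N-\rho_cV$ of the $N$ particles gathers on one of the $V$ sites \cite{GSS,AL}. On a much longer time scale this condensate disappears and forms again elsewhere. The problem is to determine when and where.

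For heavy-tailed recursions in $\mathbb R^m$, Wang and Rhee \cite{WR} recently answered the analogous question by combining two ideas. The \emph{catastrophe principle} says that an exit is caused by as few large components as possible, with everything else behaving nominally. \emph{Asymptotic atoms} are sets that the process enters quickly and on which it almost regenerates; they turn a local exit estimate into the joint law of the exit time and location. We use this strategy to solve the relocation problem for the stretched-exponential family. Our contributions are as follows.
\begin{itemize}
\item We obtain the joint law of the relocation time and the new site, with the sharp prefactor (Theorem~\ref{thm:main}). Reversibility and spatial symmetry are not required, and the range of $(V,M)$ is optimal up to logarithms.
\item We prove that every initial configuration leads to an atom in negligible time. For transitive networks this also gives the worst-case total variation distance from equilibrium on the relocation time scale (Corollary~\ref{cor:global}).
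\end{itemize}

We now describe the earlier work and the result in more detail. Godr\`eche and Luck \cite{GL} argued that during a relocation the excess is shared between two sites, over a critical background. Up to polynomial factors, this two-site approximation gives a relocation time $\nu(M)/\nu(M/2)^2$. For $\sigma<1$ it therefore predicts
\begin{equation}\label{eq:GL}
\log \E\tau\sim \frac{b(2^\sigma-1)}{1-\sigma}\,M^{1-\sigma}.
\end{equation}
The rigorous literature on relocation concerns power tails. On a fixed set of sites with $N\to\infty$, the motion was identified by Beltr\'an and Landim \cite{BL} for reversible dynamics, by Landim \cite{Landim} and Seo \cite{Seo} for non-reversible dynamics, and by Landim, Marcondes and Seo \cite{LMS} in a critical case; see \cite{KL} for two species. Bovier and Neukirch \cite{BN} allow $V$ to grow with $N/V\to\infty$. The closest result to ours is that of Armend\'ariz, Grosskinsky and Loulakis \cite{AGL}, who treat the thermodynamic limit on the symmetric nearest-neighbor ring for power tails with $b>20$. For $\sigma<1$ the same authors determined the statics \cite{AGL13}: a condensate first appears when $M$ is of order $V^{1/(1+\sigma)}$. We know of no proof even of \eqref{eq:GL} in the thermodynamic limit.

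We show that the condensate moves from $x$ to $y$ at rate
\begin{equation}\label{eq:intro}
(1+o(1))\,\capa(x,y)\,\sqrt{\frac{b\sigma}{\pi}}\,\Big(\frac M2\Big)^{-(1+\sigma)/2}\,\frac{G_2}{G_1}.
\end{equation}
Here $\capa$ is the capacity for a single particle, and $G_k$ is an explicit weight for $k$ equal clusters. The background is not exactly critical. It is tilted to the emission rate of the clusters, and this tilt is larger with two clusters than with one. At fixed density, a new cumulant of $\nu$ enters \eqref{eq:intro} at each of the values $\sigma=1/2,1/3,\dots$, as in Nagaev's limit theorems for sums \cite{Nagaev}.

The sample-path large deviations used in \cite{WR} are not available here, and two estimates replace them. The first is a Poincar\'e inequality on the whole basin of a condensate. It uses canonical paths with the complementary encoding of Jerrum and Sinclair \cite{JS}, and yields regeneration through the entropy production bound of \cite{GPV}. The second is an exact identity (Lemma~\ref{lem:color}). If each particle is assigned independently to $x$ or $y$ according to harmonic measure, then the generator acts on functions of the resulting count through the rates at $x$ and $y$ alone. Harmonic coordinates were used for this model in \cite{BL}, error-function profiles at a saddle are classical \cite{BEGK}, and pairing a test function with a resolvent is the method of \cite{LMSres}.

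Section~\ref{sec:prelim} introduces the model, and Section~\ref{sec:main} states the results and the general framework. Sections~\ref{sec:frame}, \ref{sec:proof} and~\ref{sec:cor} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:not} fixes conventions, and Section~\ref{sec:zrp} defines the process and states our assumptions.

\subsection{Notations}\label{sec:not}

Fix $b>0$ and $\sigma\in(0,1)$. We consider a sequence of systems with $M\to\infty$. All estimates are for large $M$ and are uniform in the sites and configurations involved. The positive constants $c,C$ may change from line to line and do not depend on $M$. A quantity is \emph{negligible} if it is $O(M^{-j})$ for every $j$. For a vector $\eta$ of occupation numbers, $|\eta|$ is the sum of its entries and $\nu^\otimes(\eta)=\prod_z\nu(\eta_z)$. For real $u>0$ we write
\[
\theta_u=\log(1+bu^{-\sigma}),\qquad S(u)=\frac{bu^{1-\sigma}}{1-\sigma}.
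\]

\subsection{The Zero-Range Process}\label{sec:zrp}

Let $\Lambda$ be a set of $V\ge2$ sites and $p$ an irreducible doubly stochastic matrix on $\Lambda$. Let $g$ be given by \eqref{eq:g}, with $g(0)=0$. The process $\eta(t)$ on $\Omega=\{\eta\in\mathbb N^\Lambda:|\eta|=N\}$ has generator
\[
Lf(\eta)=\sum_{x,y}g(\eta_x)p(x,y)\big(f(\eta^{xy})-f(\eta)\big),
\]
where $\eta^{xy}$ is $\eta$ with one particle moved from $x$ to $y$. Let $\nu$ be the probability law with $\nu(n)=\nu(0)e^{-\theta_1-\dots-\theta_n}$. It is decreasing, and $-\log\nu(n)\sim S(n)$. The stationary law is $\mu(\eta)=\nu^\otimes(\eta)/Z$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$ and $D(f)=\langle f,-Lf\rangle$. Let $\kappa_j$ be the cumulants of $\nu$, and put
\[
\rho_c=\kappa_1,\qquad M=N-\rho_cV .
\]

\begin{assumption}[Condensed Phase]\label{as:1}
$M\to\infty$ and $V\le M^{1+\sigma}(\log M)^{-7}$.
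\end{assumption}

This holds in the thermodynamic limit $V\to\infty$, $N/V\to\rho>\rho_c$. For $v:\Lambda\to\mathbb R$ let $\cQ(v)=\frac12\sum_{x,y}p(x,y)(v(y)-v(x))^2$.

\begin{assumption}[Polynomial Resistance]\label{as:2}
There is a constant $C_0$ such that $(v(x)-v(y))^2\le M^{C_0}\cQ(v)$ for all $v,x,y$.
\end{assumption}

Given Assumption~\ref{as:1}, this holds whenever the positive entries of $p$ are at least a fixed power of $1/V$.

For $x\ne y$ let $h_{xy}(z)$ be the probability that the walk $p$ started at $z$ hits $y$ before $x$, and let $\capa(x,y)=\sum_zp(x,z)h_{xy}(z)$. The function $(p-I)h_{xy}$ vanishes off $\{x,y\}$, and it sums to zero because $p$ is doubly stochastic. Hence
\begin{equation}\label{eq:harm}
(p-I)h_{xy}=\capa(x,y)\,(\1_{\{x\}}-\1_{\{y\}}),\qquad \capa(x,y)=\capa(y,x)=\cQ(h_{xy})\in[M^{-C_0},1].
\end{equation}
Let $e_z$ denote a single particle at $z$. If $|\xi|=N-1$, then $g(\xi_z+1)\mu(\xi+e_z)=\nu^\otimes(\xi)/Z$ for every $z$. Therefore $D(f)=Z^{-1}\sum_\xi\nu^\otimes(\xi)\,\cQ\big(z\mapsto f(\xi+e_z)\big)$. Since $g(n)\ge1$ for $n\ge1$, the two assumptions give
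\begin{equation}\label{eq:move}
\sum_{\eta}\sum_{z,z':\,\eta_z\ge1}\mu(\eta)\big(f(\eta^{zz'})-f(\eta)\big)^2\le M^CD(f).
\end{equation}

\section{Main Results}\label{sec:main}

Section~\ref{sec:meta} contains the metastability results, and Section~\ref{sec:ex} evaluates them in three geometries.

\subsection{Metastability Analysis}\label{sec:meta}

\subsubsection{Relocation Times and Locations}

The \emph{basin} $\cB^x$ is the set of configurations whose most occupied site is $x$, with ties broken by a fixed order. Let $\mu_x=\mu(\,\cdot\,|\cB^x)$. The \emph{well} at $x$ is
\[
\cE^x=\{\eta:\ \eta_x>M/2,\ \ \eta_z\le M/8\text{ for all }z\ne x\}\subset\cB^x .
\]
Put $J=\lceil1/\sigma\rceil+1$ and $\Psi(\alpha)=\sum_{j=1}^J\kappa_j\alpha^j/j!$. For $k\in\{1,2\}$ and $u\in[M/4,2M]$, the function $ku+V\Psi'(\theta_u)-N$ equals $ku-M+O(VM^{-\sigma})$ and has derivative $k+o(1)$. Let $n_k$ be the integer part of its unique zero, so that
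\begin{equation}\label{eq:nk}
kn_k+V\Psi'(\theta_{n_k})=N+O(1),\qquad n_k=\frac Mk\big(1+O(\log^{-7}M)\big).
\end{equation}
Thus $k$ clusters of size $n_k$ are in balance with the background. Define
\begin{gather}
G_k=\nu(n_k)^k\exp\big\{V\Psi(\theta_{n_k})-\theta_{n_k}(N-kn_k)\big\},\qquad
\gamma=\sqrt{\frac{b\sigma}{\pi}}\Big(\frac M2\Big)^{-(1+\sigma)/2}\frac{G_2}{G_1},\label{eq:G}\\
r(x,y)=\gamma\capa(x,y),\qquad r_x=\sum_{y\ne x}r(x,y).\notag
\end{gather}

\begin{theorem}[Relocation Times and Locations]\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold. There are sets $\cA^x\subset\cE^x$ with $\mu(\cA^x)\sim1/V$, and a time
\[
T\le\exp\big(C\log^2M+CV^{(1-\sigma)/(1+\sigma)}\big)=\exp\big(o(M^{1-\sigma})\big),
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\min_{\eta\in\Omega}\P_\eta\big(\eta(T)\in\bigcup_x\cA^x\big)\to1$, and $T\max_xr_x\to0$.
\item[(ii)] Let $\tau_x$ be the hitting time of $\bigcup_{y\ne x}\cA^y$. For each $t\ge0$, uniformly in $x\in\Lambda$ and $\eta\in\cA^x$,
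\[
\sum_{y\ne x}\Big|\P_\eta\big(r_x\tau_x>t,\ \eta(\tau_x)\in\cA^y\big)-e^{-t}\,\frac{r(x,y)}{r_x}\Big|\to0,
\qquad r_x\E_\eta\tau_x\to1 .
\]
\item[(iii)] Statement (ii) remains true if the targets $\cA^y$ are replaced by the wells $\cE^y$, or if the initial law is $\mu_x$, or both.
\end{enumerate}
\end{theorem}

\begin{remark}
Each relocation in (ii) ends in an atom, so (ii) can be iterated by the strong Markov property. The atoms are defined by the dynamical condition \eqref{eq:atom}. For a starting point outside them, (i) does not say which atom is reached.
\end{remark}

\begin{remark}
The exponent $1+\sigma$ in Assumption~\ref{as:1} cannot be increased, since there is no condensate when $M=o(V^{1/(1+\sigma)})$ \cite{AGL13}. We do not treat the logarithmic window at the onset of condensation.
\end{remark}

The first corollary compares $\gamma$ with the two-site approximation.

\begin{corollary}[The Exponent and Its Correction]\label{cor:exp}
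Under Assumptions \ref{as:1} and \ref{as:2}, the prediction \eqref{eq:GL} holds for $\E_{\mu_x}\tau_x$, and
\begin{equation}\label{eq:corr}
\log\frac{G_2}{G_1}=\log\frac{\nu(\lfloor M/2\rfloor)^2}{\nu(\lfloor M\rfloor)}+(1+o(1))\frac{\kappa_2b^2(4^\sigma-1)}2\,VM^{-2\sigma}+o(1).
\end{equation}
If $\sigma>1/2$ and $N/V\to\rho>\rho_c$, then with $A=\lim_n\nu(n)e^{S(n)}\in(0,\infty)$,
\[
\E_{\mu_x}\tau_x\sim\frac{\sqrt{\pi/(b\sigma)}}{A\sum_{y\ne x}\capa(x,y)}\Big(\frac M2\Big)^{(1+\sigma)/2}\exp\Big(\frac{b(2^\sigma-1)}{1-\sigma}M^{1-\sigma}\Big).
\]
\end{corollary}

The second describes the law of the whole configuration.

\begin{corollary}[Global Dynamics]\label{cor:global}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and suppose that $r_x=r$ does not depend on $x$. Let $q_t$ be the transition kernel of the walk on $\Lambda$ with rates $r(x,y)/r$. For each $t>0$, uniformly in $x$ and $\eta\in\cA^x$,
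\[
\Big\|\P_\eta(\eta(t/r)\in\cdot)-\sum_yq_t(x,y)\mu_y\Big\|_\TV\to0 .
\]
Moreover, $\max_{\eta\in\Omega}\|\P_\eta(\eta(t/r)\in\cdot)-\mu\|_\TV=\max_x\|q_t(x,\cdot)-\mathrm{Unif}(\Lambda)\|_\TV+o(1)$.
\end{corollary}

\subsubsection{General Framework: Asymptotic Atoms}

Consider any sequence of irreducible finite Markov chains with generator $L$ and stationary law $\mu$. Suppose that the state space is partitioned into basins $\cB^x$, that wells $\cE^x\subset\cB^x$ are given, and that $r(x,y)>0$ for $x\ne y$. Define $D$, $\mu_x$ and $r_x$ as above.

The next definition follows \cite{WR} in asking for fast return, regeneration, and a local exit estimate. Here the exit estimate is expressed through test functions.

\begin{definition}\label{def:atom}
Sets $\cA^x\subset\cE^x$ are \emph{asymptotic atoms with rates $r$} if there is a time $T$ with $T\max_xr_x\to0$ such that the following hold.
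\begin{enumerate}
\item[(A1)] $\min_\eta\P_\eta(\eta(T)\in\bigcup_x\cA^x)\to1$.
\item[(A2)] Uniformly in $x$ and $\eta\in\cA^x$, we have $\P_\eta(\eta(t)\in\cE^x\ \forall t\le T)\to1$ and $\|\P_\eta(\eta(T)\in\cdot)-\mu_x\|_\TV\to0$.
\item[(A3)] There are $[0,1]$-valued functions $F_y^\pm$, equal to $1$ on $\cE^y$ and to $0$ on all other wells, with the following property. Fix $a>0$. Uniformly in $x\ne y$ and in $[0,1]$-valued $f$ that vanish on $\bigcup_{z\ne x}\cA^z$ and satisfy $D(f)\le ar_x\mu(\cB^x)$,
\begin{gather}
\langle f,1-\1_{\cB^x}\rangle+\mu(\cB^x\setminus\cE^x)=o\big(\mu(\cB^x)\,r(x,y)/r_x\big),\label{eq:A3a}\\
\pm\Big(\frac{\langle f,LF_y^\pm\rangle}{\mu(\cB^x)\,r(x,y)}-\mu_x(f)\Big)\ge-o(1).\label{eq:A3b}
\end{gather}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:frame}
If the sets $\cA^x$ are asymptotic atoms with rates $r$, then conclusions (ii) and (iii) of Theorem~\ref{thm:main} hold.
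\end{theorem}

\subsection{Examples}\label{sec:ex}

The three geometries of \cite{GL} satisfy Assumption~\ref{as:2}. Their capacities are as follows, where $j\in\{1,\dots,V-1\}$ is the displacement from $x$ to $y$ on the ring.
\begin{center}
\begin{tabular}{lcc}
network & $\capa(x,y)$ & $r_x/\gamma$\\ \hline
complete graph & $V/(2(V-1))$ & $V/2$\\
totally asymmetric ring & $1$ & $V-1$\\
symmetric ring & $V/(2j(V-j))$ & $\sum_{j<V}1/j$
\end{tabular}
\end{center}
In the first two cases the new site is asymptotically uniform. When also $V\to\infty$, the worst-case distance in Corollary~\ref{cor:global} tends to $e^{-t}$, so the mixing time to precision $\delta\in(0,1)$ is asymptotic to $r^{-1}\log(1/\delta)$.

\section{Proof of Theorem~\ref{thm:frame}}\label{sec:frame}

\begin{proof}
Fix $x$ and $a>0$, and put $\lambda=ar_x$. Let the targets be either the sets $\cA^y$ or the sets $\cE^y$, $y\neq x$. Let $\tau$ be their hitting time and $Y$ the index of the target hit. Define
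\[
f(\eta)=\frac{\lambda\mu(\cB^x)}{\mu(\eta)}\int_0^\infty e^{-\lambda t}\,\P_{\mu_x}(\eta(t)=\eta,\ t<\tau)\,dt .
\]
This function vanishes on the targets. Since $\mu_x\le\mu/\mu(\cB^x)$ and $\mu$ is stationary, $0\le f\le1$. Dynkin's formula gives, for every $F$,
\begin{equation}\label{eq:dynkin}
\lambda\mu(\cB^x)\,\E_{\mu_x}\big[e^{-\lambda\tau}F(\eta(\tau))\big]=\langle f,LF\rangle+\lambda\langle\1_{\cB^x}-f,F\rangle .
\end{equation}
Taking $F=f$ shows that $D(f)\le\lambda\mu(\cB^x)$, so (A3) applies to $f$. Taking $F=1$ and using \eqref{eq:A3a} gives
\begin{equation}\label{eq:mass}
\E_{\mu_x}e^{-\lambda\tau}=1-\mu_x(f)+o(1).
\end{equation}
Now take $F=F_y^\pm$. These functions vanish on $\cE^x$, so $|\langle\1_{\cB^x}-f,F_y^\pm\rangle|$ is at most the left side of \eqref{eq:A3a}. The left side of \eqref{eq:dynkin} is the same for both signs. Hence \eqref{eq:A3b} gives
\[
\E_{\mu_x}[e^{-\lambda\tau};Y=y]=\frac{r(x,y)}{ar_x}\big(\mu_x(f)+o(1)\big).
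\]
Summing over $y$ and comparing with \eqref{eq:mass}, we find $\mu_x(f)\to a/(1+a)$. Thus, uniformly in $I\subset\Lambda\setminus\{x\}$,
\begin{equation}\label{eq:laplace}
\E_{\mu_x}[e^{-ar_x\tau};Y\in I]=\frac1{1+a}\sum_{y\in I}\frac{r(x,y)}{r_x}+o(1).
\end{equation}
By (A2), the Markov property at time $T$, and $r_xT\to0$, the same holds for the process started at any $\eta\in\cA^x$.

Take any sequence of choices of $(x,\eta,I)$, and pass to a subsequence along which the sum in \eqref{eq:laplace} converges to some $m$. The case $I=\Lambda\setminus\{x\}$ shows that $r_x\tau$ converges in law to $\mathrm{Exp}(1)$, and so is tight. The continuity theorem then gives $\P(r_x\tau>t,Y\in I)\to me^{-t}$. The supremum over $I$ of the error is at least half of the sum in (ii), so that sum tends to zero.

Finally, by (A1) and the result just proved for the targets $\cA^y$, we have $\P_\eta(\tau>3/r_x)\le e^{-2}+o(1)$ uniformly over the whole state space. The Markov property gives uniform exponential tails for $r_x\tau$, and the means converge.
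\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assumptions \ref{as:1} and \ref{as:2} are in force throughout. We begin by fixing three scales:
\[
w=(2b\sigma)^{-1/2}(M/2)^{(1+\sigma)/2},\qquad \ell=\lceil w\log M\rceil,\qquad \Delta=w/\log^2M .
\]
They are the width of the saddle, the width of the region on which we resolve it, and the tolerance for background fluctuations. They satisfy
\begin{equation}\label{eq:scales}
\Delta^2\ge cV\log^3M,\qquad \ell\Delta/w^2\to0,\qquad \gamma=\frac{G_2}{\sqrt{2\pi}\,w\,G_1}.
\end{equation}
By \eqref{eq:nk}, the expression in braces in \eqref{eq:G} is $O(VM^{-2\sigma}+1)=o(M^{1-\sigma})$. Hence
\begin{equation}\label{eq:logG}
\log G_k=-kS(M/k)+o(M^{1-\sigma}),\qquad \log\gamma\sim-(2^\sigma-1)S(M).
\end{equation}
Also by \eqref{eq:nk},
\begin{equation}\label{eq:slope}
\frac{d\theta_u}{du}=-\frac{1+O(\log^{-7}M)}{2w^2}\qquad\text{for }|u-n_2|\le10\ell .
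\end{equation}

\subsection{Technical Lemmas for the Stationary Measure}

For an integer $H\ge1$ let $\psi_H(\alpha)=\log\sum_{n\le H}\nu(n)e^{\alpha n}$.

\begin{lemma}\label{lem:mgf}
Uniformly in $H\ge1$ and $|\alpha|\le(1+\sigma/2)\theta_H$, we have $\nu(n)e^{\alpha n}\le Ce^{-cn^{1-\sigma}}$ for $n\le H$, each derivative of $\psi_H$ is bounded, and
\[
\psi_H(\alpha)=\Psi(\alpha)+O\big(|\alpha|^{J+1}+e^{-cH^{1-\sigma}}\big),\qquad
\psi_H'(\alpha)=\Psi'(\alpha)+O\big(|\alpha|^{J}+e^{-cH^{1-\sigma}}\big).
\]
In particular $\psi_H(\theta_H)\le\rho_c\theta_H+C\theta_H^2$.
\end{lemma}

\begin{proof}
For $1\le n\le H$ we have $n\theta_H\le bn^{1-\sigma}=(1-\sigma)S(n)$. Since $(1+\sigma/2)(1-\sigma)<1$ and $-\log\nu(n)\sim S(n)$, the first bound follows. The sum defining $\psi_H$ is at least $\nu(0)$, so each moment of the tilted law is bounded, and so is each derivative of $\psi_H$. Up to errors $O(e^{-cH^{1-\sigma}})$ we have $\psi_H(0)=0$ and $\psi_H^{(j)}(0)=\kappa_j$. Taylor's formula completes the proof.
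\end{proof}

The next lemma is the catastrophe principle for this model. When $k$ leading sites are of nearly equal size, they carry almost all of the excess and the other sites behave nominally.

Let $K\subset\Lambda$ have $k\in\{1,2\}$ elements, and write $n=n_k$ and $\theta=\theta_n$. Let $\cN_K$ be the set of $\eta\in\Omega$ such that each site of $K$ is at least as occupied as each site outside $K$ and, if $K=\{x,y\}$, such that $|\eta_x-\eta_y|\le5\ell$. If $K=\{x,y\}$, put $d=(\eta_y-\eta_x)/2$ and $h=h_{xy}$. If $k=1$, put $d=0$ and $h\equiv1$. The \emph{background} $\zeta$ is the restriction of $\eta$ to $\Lambda\setminus K$.

Let $H_*=\lfloor(1+\epsilon)n\rfloor$, where $\epsilon>0$ is a small constant fixed in the proof below. Let $\tilde\nu(j)=\nu(j)e^{\theta j-\psi_{H_*}(\theta)}$ for $j\le H_*$, and let $\tilde\rho$ be the mean of $\tilde\nu$. For small $\epsilon$ we have $(1+\sigma/4)\theta\le(1+\sigma/2)\theta_{H_*}$. Since $VM^{-\sigma J}\le1$, Lemma~\ref{lem:mgf} and \eqref{eq:nk} give
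\begin{equation}\label{eq:center}
kn+(V-k)\tilde\rho=N+O(1),\qquad (V-k)\psi_{H_*}(\theta)=V\Psi(\theta)+o(1).
\end{equation}
Call $\zeta$ \emph{nominal} if
\[
\max_z\zeta_z\le\Delta,\qquad\Big|\sum_zh(z)(\zeta_z-\tilde\rho)\Big|\le\Delta,\qquad\Big|\sum_z(1-h(z))(\zeta_z-\tilde\rho)\Big|\le\Delta .
\]
For $k=2$ this does not depend on the order of $x$ and $y$.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(a)] Under $\tilde\nu^\otimes$ the background is nominal with probability at least $1-e^{-c\log^3M}$. If $\eta\in\cN_K$ has a nominal background, then
\[
\nu^\otimes(\eta)=(1+o(1))\,G_k\,\tilde\nu^\otimes(\zeta)\,e^{d^2/(2w^2)} .
\]
\item[(b)] The configurations of $\cN_K$ whose background is not nominal have total $\nu^\otimes$-weight at most $G_ke^{-c\log^3M}$. Those with $\max_z\eta_z\le(1-\epsilon)n$ have total weight at most $G_ke^{-cM^{1-\sigma}}$.
\end{enumerate}
\end{lemma}

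\begin{proof}
(a) By Lemma~\ref{lem:mgf}, $\psi_{H_*}''$ is bounded within distance $\sigma\theta/4$ of $\theta$. Chernoff's bound therefore gives, for any weights $h'(z)\in[0,1]$,
\begin{equation}\label{eq:chernoff}
\tilde\nu^\otimes\Big(\Big|\sum_zh'(z)(\zeta_z-\tilde\rho)\Big|\ge v\Big)\le2\exp\big(-c_1\min\{v^2/V,\ vM^{-\sigma}\}\big),
\end{equation}
where $c_1$ does not depend on small $\epsilon$. Also $\tilde\nu^\otimes(\max_z\zeta_z>\Delta)\le CVe^{-c\Delta^{1-\sigma}}$. With \eqref{eq:scales} this proves the first claim.

Let $\chi(j)=\log(\nu(j)/\nu(n))+\theta(j-n)$. If all $\zeta_z\le H_*$, then \eqref{eq:center} and $|\zeta|=N-\sum_{i\in K}\eta_i$ give
\begin{equation}\label{eq:tilt}
\nu^\otimes(\eta)=(1+o(1))\,G_k\,\tilde\nu^\otimes(\zeta)\exp\Big(\sum_{i\in K}\chi(\eta_i)\Big).
\end{equation}
Since $\chi(n)=0$ and $\chi(j)-\chi(j-1)=\theta-\theta_j$, we have $|\chi(n+j)|\le Cj^2/w^2$ for $|j|\le n/2$. If $k=1$ and $\zeta$ is nominal, the leading site holds $n+O(\Delta)$ particles, so the sum in \eqref{eq:tilt} is $o(1)$. If $k=2$, the two sites hold $n+s\pm d$ particles with $s=O(\Delta)$. By \eqref{eq:slope} the sum is then $(s^2+d^2)/(2w^2)+o(1)=d^2/(2w^2)+o(1)$.

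(b) We split according to $H=\max_z\eta_z$.

\emph{Case 1: $H>H_*$.} The sites of $K$ hold at least $M+cM$ particles, so the background has a deficit of order $M$ relative to its mean under $\nu^\otimes$. A sum of independent nonnegative variables with finite variance has a Gaussian lower tail. The weight is thus at most $e^{-cM^2/V}\le\exp(-cM^{1-\sigma}\log^7M)$, which suffices by \eqref{eq:logG}.

\emph{Case 2: $H\le(1-\epsilon)n$.} There are at most $M^C$ choices for the occupations on $K$; fix one. Put $H'=\max(H,\lceil M/\log M\rceil)$. The background has at least $N-kH$ particles, and at most $H'$ on each site. By Chernoff's bound with parameter $\theta_{H'}$ and Lemma~\ref{lem:mgf}, the weight is at most
\[
\prod_{i\in K}\nu(\eta_i)\cdot\exp\big(-\theta_{H'}(M-kH)+CV\theta_{H'}^2\big),\qquad\text{where } V\theta_{H'}^2=o(M^{1-\sigma}).
\]
If $H<H'$, this is at most $\exp(-cM^{1-\sigma}\log^\sigma M)$. Otherwise write $H=uM$. The logarithm of the bound is then
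\[
-M^{1-\sigma}\Big[kS(u)+(1+o(1))\,kS'(u)\Big(\frac1k-u\Big)+o(1)\Big].
\]
By strict concavity, $S(u)+S'(u)(1/k-u)\ge S(1/k)+c$ for $0<u\le(1-\epsilon/2)/k$. In both situations \eqref{eq:logG} bounds the weight by $G_ke^{-cM^{1-\sigma}}$.

\emph{Case 3: $(1-\epsilon)n<H\le H_*$.} Here \eqref{eq:tilt} applies. Put $v=\sum_z(\zeta_z-\tilde\rho)$. By \eqref{eq:center}, $|v|\le5\epsilon n$ and $\sum_{i\in K}\chi(\eta_i)\le C_1(v^2+\ell^2)/w^2$, with $C_1$ independent of $\epsilon$. We have $V=o(w^2)$ and $n/w^2=O(M^{-\sigma})$. So we can fix $\epsilon$ such that
\[
2C_1v^2/w^2\le c_1\min\{v^2/V,\ |v|M^{-\sigma}\}\qquad\text{for }|v|\le5\epsilon n .
\]
Summing \eqref{eq:chernoff} over the possible values of $v$ shows that $e^{2C_1v^2/w^2}\1\{|v|\le5\epsilon n\}$ has $\tilde\nu^\otimes$-expectation at most $M^C$. Each background belongs to at most $5\ell+1$ configurations of $\cN_K$. By Cauchy--Schwarz and (a), the non-nominal backgrounds contribute at most $G_kM^Ce^{C\log^2M-c\log^3M}$.
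\end{proof}

For $k=1$, every nominal background determines one configuration, and this configuration lies in $\cB^x\subset\cN_{\{x\}}$. Therefore
\begin{equation}\label{eq:Z}
Z\sim VG_1,\qquad\mu(\cB^x)\sim1/V .
\end{equation}

We will twice use the following \emph{merging path}. Given $\eta\in\cB^x$ and $y\ne x$ with $\eta_y>M/8$, move the particles of $y$ to $x$ one at a time, and call the result $\hat\eta\in\cB^x$. Since $g$ is decreasing, $\mu$ increases along this path. By Lemma~\ref{lem:mgf},
\begin{equation}\label{eq:merge}
\frac{\mu(\eta)}{\mu(\hat\eta)}=\prod_{i=1}^{\eta_y}\frac{g(\eta_x+i)}{g(i)}\le\frac{\nu(\eta_y)\,g(\eta_y)^{\eta_y}}{\nu(0)}\le e^{-cM^{1-\sigma}} .
\end{equation}
Each configuration lies on at most $M^C$ merging paths. Hence the probability that two sites exceed $M/8$ is at most $M^Ce^{-cM^{1-\sigma}}$. Lemma~\ref{lem:static}(b) bounds the probability that no site exceeds $M/2$. With $\cE=\bigcup_x\cE^x$, we obtain
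\begin{equation}\label{eq:wells}
\mu(\Omega\setminus\cE)\le e^{-cM^{1-\sigma}} .
\end{equation}

\begin{lemma}[Poincar\'e Inequality on a Basin]\label{lem:poin}
Let $\Gamma=M^C\exp(CV^{(1-\sigma)/(1+\sigma)})$ with $C$ large enough. For all $x\ne y$ and all $f$,
\begin{align}
\sum_{\eta\in\cB^x}\mu(\eta)\big(f(\eta)-\mu_x(f)\big)^2&\le\Gamma D(f),\label{eq:P1}\\
\sum_{\eta\in\cB^x:\ \eta_y>M/8}\mu(\eta)\big(f(\eta)-\mu_x(f)\big)^2&\le M^CD(f).\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
Identify a configuration with its restriction $\zeta$ to $\Lambda\setminus\{x\}$, so that $\mu(\zeta)=\nu^\otimes(\zeta)\nu(N-|\zeta|)/Z$ for $|\zeta|\le N$. Arrange these sites in a cycle. Let $\mathcal T$ be the set of $\zeta'$ with $|\sum_{z\in I}(\zeta_z'-\rho_c)|\le C_2\sqrt V$ for every cyclic interval $I$. By Kolmogorov's maximal inequality, $\nu^\otimes(\mathcal T)\ge1/2$ for a suitable $C_2$. Since $\sqrt V=o(M)$, each $\zeta'\in\mathcal T$ has $|\zeta'|\le N$. The mean minimizes the squared deviation, so the left side of \eqref{eq:P1} is at most
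\begin{equation}\label{eq:pairs}
2\sum_{\zeta\in\cB^x}\sum_{\zeta'\in\mathcal T}\mu(\zeta)\nu^\otimes(\zeta')\big(f(\zeta)-f(\zeta')\big)^2 .
\end{equation}

\emph{The paths.} Go from $\zeta$ to $\zeta'$ by changing the coordinates in cyclic order, each by unit steps that exchange a particle with $x$. Start just after an index that maximizes the partial sums of $\zeta'-\zeta$. Then the total never exceeds $\max(|\zeta|,|\zeta'|)$, so the path stays in $\Omega$. It may leave $\cB^x$. Its length is at most $2N$. By Cauchy--Schwarz and \eqref{eq:move}, it is enough to bound, for each $\omega\in\Omega$, the sum of $\mu(\zeta)\nu^\otimes(\zeta')/\mu(\omega)$ over the pairs whose path visits $\omega$.

\emph{The encoding.} At the cost of a factor $M^C$, fix the interval $I$ of coordinates already changed, the coordinate $z$ being changed, the values $m=\zeta_z$ and $m'=\zeta_z'$, and $H=N-|\zeta|$. Note that $\omega_z$ lies between $m$ and $m'$, and that all entries of $\zeta$ are at most $H$. The pair is now determined by the vector $\omega'$ that equals $\zeta$ on $I$ and $\zeta'$ outside $I\cup\{z\}$. With $j=|\zeta|-|\omega|$,
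\[
\frac{\mu(\zeta)\nu^\otimes(\zeta')}{\mu(\omega)}=\nu^\otimes(\omega')\,\frac{\nu(m)\nu(m')}{\nu(\omega_z)}\,\frac{\nu(H)}{\nu(H+j)} .
\]
Since $\zeta'\in\mathcal T$,
\[
j\le X+(m-\omega_z),\qquad\text{where }X=\sum_{i\in I}(\omega_i'-\rho_c)+C_2\sqrt V .
\]

\emph{The congestion.} Let $H_0=\lceil V^{1/(1+\sigma)}\rceil$, $H'=\max(H,H_0)$ and $\alpha=\theta_{H'}$. As $\nu$ and $g$ are decreasing,
\[
\frac{\nu(H)}{\nu(H+j)}\le\frac{e^{\alpha j_+}}{\nu(H_0)}\le\frac{(1+e^{\alpha X})\,e^{\alpha(m-\omega_z)_+}}{\nu(H_0)} .
\]
If $m\ge\omega_z$, then $\nu(m)e^{\alpha(m-\omega_z)}\le\nu(\omega_z)$, because $m\le H'$. If $m<\omega_z$, then $\nu(m')\le\nu(\omega_z)$. So the ratio is at most $\nu^\otimes(\omega')(1+e^{\alpha X})/\nu(H_0)$. Sum this over all $\omega'$ with $\omega_i'\le H'$ on $I$. By Lemma~\ref{lem:mgf} the result is at most
\[
\nu(H_0)^{-1}\big(1+e^{C_2\alpha\sqrt V+CV\alpha^2}\big)\le\exp\big(CV^{(1-\sigma)/(1+\sigma)}\big).
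\]
Together with \eqref{eq:pairs}, this proves \eqref{eq:P1}.

For \eqref{eq:P2}, write $f(\eta)-\mu_x(f)=(f(\eta)-f(\hat\eta))+(f(\hat\eta)-\mu_x(f))$. Since $\mu$ increases along merging paths, \eqref{eq:move} bounds the contribution of the first term by $M^CD(f)$. By \eqref{eq:merge} and \eqref{eq:P1}, the second contributes at most $M^Ce^{-cM^{1-\sigma}}\Gamma D(f)$. Finally, $\log\Gamma=o(M^{1-\sigma})$ by Assumption~\ref{as:1}.
\end{proof}

\subsection{Test Functions at the Saddle}

Fix $x\ne y$ and let $h=h_{xy}$. Given $\eta$, color each particle at $z$ with probability $h(z)$, independently. All particles at $y$ are colored, and none at $x$. Let $U$ be the number of colored particles minus the integer $\lfloor n_2+\tilde\rho\sum_{z\ne x,y}h(z)\rfloor$, where $\tilde\rho$ is taken with $k=2$. Write $\mathsf P^\eta$ and $\mathsf E^\eta$ for probability and expectation over the coloring.

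\begin{lemma}\label{lem:color}
Let $\Phi:\mathbb Z\to\mathbb R$, $\phi(j)=\Phi(j+1)-\Phi(j)$ and $F(\eta)=\mathsf E^\eta\Phi(U)$. For every $\eta\in\Omega$,
\[
LF(\eta)=\capa(x,y)\,\mathsf E^\eta\big[g(\eta_x)\phi(U)-g(\eta_y)\phi(U-1)\big].
\]
\end{lemma}

\begin{proof}
Tag a particle at an occupied site $z$, and let $U'$ be $U$ without its contribution. Then $F(\eta^{zz'})=\mathsf E^\eta\Phi(U')+h(z')\,\mathsf E^\eta\phi(U')$ for every $z'$, including $z'=z$. So the jumps from $z$ contribute $g(\eta_z)\,((p-I)h)(z)\,\mathsf E^\eta\phi(U')$ to $LF(\eta)$. Apply \eqref{eq:harm}, noting that $U'=U$ if $z=x$ and $U'=U-1$ if $z=y$.
\end{proof}

We use two Gaussian profiles, shifted slightly in opposite directions. The shifts will give $LF$ a definite sign inside the saddle region. For a large constant $C_3$, let $\phi^\pm$ be the probability mass function on $\mathbb Z$ with
\[
\phi^\pm(j)\ \propto\ \exp\Big(-\frac{(j\mp C_3\Delta)^2}{2w^2}\Big)\,\1\{|j|\le\ell\}.
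\]
Put $\Phi^\pm(j)=\sum_{i<j}\phi^\pm(i)$ and $F_{xy}^\pm(\eta)=\mathsf E^\eta\Phi^\pm(U)$. Define $F_y^\pm(\eta)=F_{xy}^\pm(\eta)$ if there is a site $x\ne y$ such that $\eta_x$ and $\eta_y$ strictly exceed all other occupations and $|\eta_x-\eta_y|\le4\ell$. Otherwise let $F_y^\pm(\eta)=\1_{\cB^y}(\eta)$. Then $F_y^\pm$ takes values in $[0,1]$, equals $1$ on $\cE^y$, and vanishes on the other wells.

\begin{lemma}\label{lem:flux}
For each $y$ and each choice of sign there is a decomposition
\[
LF_y^\pm=\sum_{x\ne y}\big(W_{xy}-W_{xy}'\big)\pm R+e
\]
with the following properties.
\begin{enumerate}
\item[(a)] $R\ge0$, and $\mu(|e|)/\gamma$ is negligible.
\item[(b)] $W_{xy}\ge0$ is supported on $\{\eta\in\cB^x:\eta_y>M/8\}$, and $W_{xy}'\ge0$ is supported on $\{\eta\in\cB^y:\eta_x>M/8\}$.
\item[(c)] Both $W_{xy}$ and $W'_{xy}$ have negligible supremum, and both have $\mu$-integral $(1+o(1))\,r(x,y)/V$.
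\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Localization.} If the two largest occupations of $\eta$ differ by more than $5\ell$, then no single jump changes $F_y^\pm$, and $LF_y^\pm(\eta)=0$. Otherwise $\eta\in\cN_K$ for some pair $K$. We have $|LF_y^\pm|\le(1+b)V$, and $G_2/Z\le M^C\gamma$ by \eqref{eq:Z}. So by Lemma~\ref{lem:static}(b), configurations with a non-nominal background can be absorbed in $e$. By Lemma~\ref{lem:static}(a), those with a nominal background have total $\mu$-measure at most $\gamma e^{C\log^2M}$. On them, any pointwise error of size $M^Ce^{-c\log^3M}$ can also be absorbed in $e$.

Let the background be nominal. Then the two sites of $K$ strictly dominate all others, in $\eta$ and after any single jump. If $y\notin K$, then $LF_y^\pm(\eta)=0$. So let $K=\{x,y\}$.

Call a coloring \emph{typical} if the number of colored background particles is within $\Delta$ of its mean. The background has at most $CV+2\Delta$ particles. By Hoeffding's inequality and \eqref{eq:scales}, the coloring is typical with probability at least $1-e^{-c\log^3M}$. For a typical coloring, \eqref{eq:center} gives
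\begin{equation}\label{eq:Ud}
U=\eta_y-n_2+O(\Delta)=d+O(\Delta),
\end{equation}
with a constant that does not depend on $C_3$. Recall that $\Phi^\pm(j)=0$ for $j\le-\ell$ and $\Phi^\pm(j)=1$ for $j>\ell$. It follows that $|F_y^\pm-F_{xy}^\pm|\le e^{-c\log^3M}$ at $\eta$ and at its neighbors, including those with $|d|>2\ell$. We may therefore replace $LF_y^\pm$ by $LF_{xy}^\pm$, apply Lemma~\ref{lem:color}, and keep only typical colorings.

\emph{Interior terms.} Suppose that $-\ell<U\le\ell$. By \eqref{eq:slope}, $\theta_{\eta_x}-\theta_{\eta_y}=(d+o(\Delta))/w^2$. Hence
\[
\log\frac{g(\eta_x)\,\phi^\pm(U)}{g(\eta_y)\,\phi^\pm(U-1)}=\frac{d-U\pm C_3\Delta+o(\Delta)}{w^2}.
\]
By \eqref{eq:Ud}, this has the sign $\pm$ once $C_3$ is large. These terms form $\pm R$.

\emph{Edge terms.} The only other contributions come from $U=-\ell$ and $U=\ell+1$. On the configurations of $\cN_{\{x,y\}}$ with nominal background, put
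\begin{align*}
W_{xy}(\eta)&=\capa(x,y)\,g(\eta_x)\,\phi^\pm(-\ell)\,\mathsf P^\eta(U=-\ell,\ \text{typical}),\\
W_{xy}'(\eta)&=\capa(x,y)\,g(\eta_y)\,\phi^\pm(\ell)\,\mathsf P^\eta(U=\ell+1,\ \text{typical}),
\end{align*}
and set both to zero elsewhere. Part (b) follows from \eqref{eq:Ud}. Since $\ell\Delta/w^2\to0$, both $\phi^\pm(-\ell)$ and $\phi^\pm(\ell)$ are asymptotic to $e^{-\ell^2/(2w^2)}/(\sqrt{2\pi}w)$, which is negligible.

To compute $\mu(W_{xy})$, fix a nominal background and a typical coloring of it. Exactly one division of the remaining particles between $x$ and $y$ gives $U=-\ell$. It has $d=-\ell+O(\Delta)$, so it lies in $\cN_{\{x,y\}}$ and $e^{d^2/(2w^2)}\sim e^{\ell^2/(2w^2)}$. Also $g(\eta_x)\to1$. Summing over backgrounds and colorings with Lemma~\ref{lem:static}(a), and using \eqref{eq:scales} and \eqref{eq:Z}, we get
\[
\mu(W_{xy})\sim\frac{\capa(x,y)\,G_2}{\sqrt{2\pi}\,w\,Z}\sim\frac{r(x,y)}V .
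\]
The same computation with $U=\ell+1$ applies to $W_{xy}'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} via Asymptotic Atoms}

Put $T=\Gamma e^{\log^2M}$. Then $\log T=o(M^{1-\sigma})$, so $T\max_xr_x\le TV\gamma\to0$ by \eqref{eq:logG}. Define
\begin{equation}\label{eq:atom}
\cA^x=\big\{\eta\in\cE^x:\ \P_\eta\big(\eta(t)\notin\cE^x\text{ for some }t\le T\big)\le e^{-\log^2M}\big\}.
\end{equation}

\begin{lemma}[Verifying (A1) and (A2)]\label{lem:regen}
The quantity $\mu_x(\cB^x\setminus\cA^x)$ is negligible. For every $\eta\in\Omega$, the law of $\eta(T)$ under $\P_\eta$ is within negligible total variation distance of a mixture of the $\mu_x$. Conditions (A1) and (A2) hold.
\end{lemma}

\begin{proof}
In stationarity, the rate of jumps into $\Omega\setminus\cE$ equals the rate of jumps out of it, which is at most $(1+b)V\mu(\Omega\setminus\cE)$. Distinct wells are not adjacent. So \eqref{eq:Z} and \eqref{eq:wells} give
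\begin{equation}\label{eq:leak}
\P_{\mu_x}\big(\eta(t)\notin\cE^x\text{ for some }t\le T\big)\le CV^2T\mu(\Omega\setminus\cE)\le e^{-cM^{1-\sigma}} .
\end{equation}
The first claim follows by Markov's inequality. For $t\le T$, the law of $\eta(t)$ under $\P_{\mu_x}$ is at most $\mu/\mu(\cB^x)$, and by \eqref{eq:leak} it gives negligible mass to the complement of $\cB^x$. Hence it is within negligible distance of $\mu_x$.

Now start from any $\eta$, and let $f_t$ be the density of the law of $\eta(t)$ with respect to $\mu$. The initial relative entropy is $-\log\mu(\eta)\le M^C$, because $\mu(\eta)\ge\nu(0)^V(1+b)^{-N}$. The inequality $\log u\le2(\sqrt u-1)$ gives
\[
\frac d{dt}\,\mu(f_t\log f_t)=\langle f_t,L\log f_t\rangle\le-2D(\sqrt{f_t}).
\]
So there is a time $s\le T$ at which $u=\sqrt{f_s}$ satisfies $D(u)\le M^C/T$. Let $\bar u=\sum_x\mu_x(u)\1_{\cB^x}$. By \eqref{eq:P1},
\[
\mu\big(|u^2-\bar u^2|\big)\le2\|u-\bar u\|_{L^2(\mu)}\le2\big(V\Gamma M^C/T\big)^{1/2},
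\]
which is negligible. After normalization, $\bar u^2\mu$ is a mixture of the $\mu_x$. By the first paragraph, running this mixture for the remaining time $T-s$ changes it negligibly. This proves the second claim.

Condition (A1) follows from the two claims. If $\eta\in\cA^x$, then \eqref{eq:atom} gives the first part of (A2). It also forces the mixture to put weight $1-o(1)$ on $\mu_x$, which is the second part.
\end{proof}

\begin{lemma}[Verifying (A3)]\label{lem:A3}
Condition (A3) holds with the functions $F_y^\pm$.
\end{lemma}

\begin{proof}
Let $x$, $y$ and $f$ be as in (A3), so that $D(f)\le M^C\gamma$. For $z\ne x$, the function $f$ vanishes on $\cA^z$, and $\mu(\cA^z)\sim1/V$. By \eqref{eq:P1} and \eqref{eq:logG},
\begin{equation}\label{eq:small}
\mu_z(f)^2\le CV\Gamma D(f)\le e^{-cM^{1-\sigma}}\qquad(z\ne x).
\end{equation}
By \eqref{eq:harm} and \eqref{eq:Z}, $\mu(\cB^x)r(x,y)/r_x\ge M^{-C}$. So \eqref{eq:wells} and \eqref{eq:small} imply \eqref{eq:A3a}.

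For $z\ne y$, Cauchy--Schwarz, Lemma~\ref{lem:flux}(b) and \eqref{eq:P2} give
\[
\big|\langle f-\mu_z(f),W_{zy}\rangle\big|\le\big(\|W_{zy}\|_\infty\,\mu(W_{zy})\big)^{1/2}\big(M^CD(f)\big)^{1/2}.
\]
By Lemma~\ref{lem:flux}(c), this is a negligible multiple of $\gamma$. The same is true of $\langle f-\mu_y(f),W_{zy}'\rangle$. Combining these bounds with \eqref{eq:small} and Lemma~\ref{lem:flux}, we obtain
\[
\langle f,LF_y^\pm\rangle=\mu_x(f)\,\mu(W_{xy})\pm\langle f,R\rangle+\gamma\cdot(\text{negligible}).
\]
Here $\langle f,R\rangle\ge0$ and $\mu(W_{xy})\sim\mu(\cB^x)r(x,y)\ge\gamma M^{-C}$. This proves \eqref{eq:A3b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $T$ follows from the definition of $\Gamma$, and we have seen that $T\max_xr_x\to0$. Lemma~\ref{lem:regen} and \eqref{eq:Z} give $\mu(\cA^x)\sim1/V$ and the rest of (i). By Lemmas~\ref{lem:regen} and~\ref{lem:A3}, the sets $\cA^x$ are asymptotic atoms with rates $r$. Theorem~\ref{thm:frame} gives (ii) and (iii).
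\end{proof}

\section{Proofs of Corollaries~\ref{cor:exp} and~\ref{cor:global}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
We have $\E_{\mu_x}\tau_x\sim1/r_x$ and $M^{-C_0}\le r_x/\gamma\le V$. So \eqref{eq:logG} gives \eqref{eq:GL}.

Write $\theta=\theta_{n_k}\sim b(M/k)^{-\sigma}$. By \eqref{eq:nk}, $M-kn_k=(1+o(1))\kappa_2V\theta+O(1)$. Since $\theta_j\sim\theta$ for all $j$ between $n_k$ and $M/k$,
\[
k\log\nu(n_k)-k\log\nu(\lfloor M/k\rfloor)=(1+o(1))\,\kappa_2V\theta^2+o(1).
\]
Again by \eqref{eq:nk}, the expression in braces in \eqref{eq:G} equals
\[
V\big(\Psi(\theta)-\theta\Psi'(\theta)\big)+o(1)=-(1+o(1))\,\kappa_2V\theta^2/2+o(1).
\]
Add these two identities, and subtract the case $k=1$ from the case $k=2$. This gives \eqref{eq:corr}.

If $\sigma>1/2$, then $\sum_jj^{-2\sigma}<\infty$, so $\theta_1+\dots+\theta_n-S(n)$ converges and $A\in(0,\infty)$ exists. At fixed density $VM^{-2\sigma}\to0$. Thus $G_2/G_1\sim Ae^{-(2^\sigma-1)S(M)}$, which yields the last formula.
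\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We prove the first claim with $t$ replaced by any sequence $t_M\to t$. This causes no difficulty, because by monotonicity the convergence in Theorem~\ref{thm:main}(ii) is locally uniform in the time parameter.

Fix an integer $j$, put $u=t_M/j$, and start in $\cA^x$. For large $M$ we have $u/r\ge T$. By Theorem~\ref{thm:main}(i) and the Markov property at time $u/r-T$, the process is in an atom at time $u/r$ with probability $1-o(1)$. By (ii) and the strong Markov property, the probability of two relocations by that time is at most $u^2+o(1)$. So the law of the index of the occupied atom is within $O(u^2)+o(1)$ in total variation of
\[
e^{-u}\delta_x+(1-e^{-u})\,r(x,\cdot)/r,
\]
and hence of $q_u(x,\cdot)$. After $j$ such steps, the law of the index of the basin occupied at time $t_M/r$ is within $O(t^2/j)+o(1)$ of $q_t(x,\cdot)$. Since $j$ is arbitrary, this distance tends to zero. By Lemma~\ref{lem:regen} and the Markov property at time $t_M/r-T$, the law of $\eta(t_M/r)$ is within $o(1)$ of a mixture of the $\mu_y$. We have just identified the weights of this mixture, so the first claim follows.

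The measures $\mu_y$ have disjoint supports, and $\mu=\sum_y\mu(\cB^y)\mu_y$ with $\mu(\cB^y)\sim1/V$. Starting in $\cA^x$, the distance from $\mu$ at time $t_M/r$ is therefore $\|q_t(x,\cdot)-\mathrm{Unif}(\Lambda)\|_\TV+o(1)$. This gives the lower bound in the second claim. For the upper bound, run an arbitrary initial configuration until time $T$, use Theorem~\ref{thm:main}(i), and take $t_M=t-rT$.
\end{proof}

\end{document}
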